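\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{When do the spherical and planar realisation numbers\\ of a rigid graph differ?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimally 2-rigid graph $G$ with generic edge lengths has $c_2(G)$ complex realisations in the plane and $c_2^*(G)$ on the sphere. Dewar and Grasegger proved that $c_2(G)\le c_2^*(G)$, asked when the inequality is strict, and conjectured that it almost always is. In this paper we prove their conjecture in dimension two, and we characterise the graphs for which the inequality is strict through a formula for $c_2^*(G)-c_2(G)$ with only positive terms. We also prove that deciding whether the two numbers differ is NP-complete. These results come from tracking the spherical realisations that are lost when the edge lengths shrink to zero.
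\end{abstract}

\section{Introduction}

A finite simple graph is \emph{$d$-rigid} if the edge lengths of a generic realisation in $d$-dimensional space determine it, modulo isometries, up to finitely many choices. It is \emph{minimally $d$-rigid} if it loses this property whenever an edge is deleted. Over the complex numbers the number of choices depends only on the graph $G$. We denote it by $c_d(G)$ in Euclidean space and by $c_d^*(G)$ on the sphere. As in \cite{DG,JO}, mirror images are counted once, so our numbers are half of those in \cite{Capco,GGS}.

The two geometries have the same rigid graphs but not the same realisation numbers: the 3-prism has $c_2=12$ and $c_2^*=16$. Dewar and Grasegger \cite{DG} proved that $c_d(G)\le c_d^*(G)$ for every graph, with equality for cones. They then asked how and when the numbers differ. On the basis of computations for $d=2$, they conjectured that equality is asymptotically negligible among minimally $d$-rigid graphs of minimum degree $2d-1$, for each $d\geq 2$ \cite[Section 7.2]{DG}.

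For $d=2$ both numbers can be computed in exponential time \cite{Capco,GGS}, and they have been compared further on small graphs \cite{DGSTW}. However, the two algorithms use different recursions and do not explain when their outputs agree. Realisation numbers of Erd\H{o}s--R\'enyi graphs were determined in \cite{DNSrandom}, but such graphs are far from minimally rigid. The typical structure of minimally rigid graphs has recently been studied by Gruda and Peled \cite{GP}.

\subsection{Our contributions}

Our first result proves the conjecture of Dewar and Grasegger for $d=2$. It remains open for $d\ge3$.

\begin{theorem}\label{t:random}
Let $A_n$ (respectively, $B_n$) be the set of isomorphism classes of minimally 2-rigid graphs with $n$ vertices, minimum degree $3$ and $c_2=c_2^*$ (respectively, $c_2<c_2^*$). Then $|A_n|/|B_n|\to0$ as $n\to\infty$.

Moreover, a uniformly random minimally 2-rigid graph on $n$ labelled vertices satisfies $c_2<c_2^*$ with probability tending to $1$.
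\end{theorem}

Next we characterise strict inequality. Let $G=(V,E)$ be minimally 2-rigid with $n\geq3$ vertices. A \emph{$V$-tree} is a tree whose inner vertices have degree $3$ and whose $2n$ leaves are labelled $a_v,b_v$ for $v\in V$. It is \emph{flat} if some edge separates all the leaves $a_v$ from all the leaves $b_v$. A $V$-tree $T$ has $2n-3$ inner edges. Let $M_T$ be the square matrix whose entry in row $uv\in E$ and column $\epsilon$ is $1$ if the inner edge $\epsilon$ separates $a_u,a_v$ from $b_u,b_v$, and is $0$ otherwise. We write $\one$ for the all-ones vector and read vector inequalities coordinatewise.

\begin{theorem}\label{t:trees}
For every general $w\in\mathbb R^E$ sufficiently close to $\one$,
\[
c_2^*(G)-c_2(G)=\frac12\sum_T|\det M_T|,
\]
where $T$ ranges over the non-flat $V$-trees with $M_T$ invertible and $M_T^{-1}w>0$. In particular, $c_2(G)<c_2^*(G)$ if and only if some non-flat $V$-tree has $M_T$ invertible and $M_T^{-1}\one\ge0$.
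\end{theorem}

One might hope for a criterion that avoids the search for a tree, such as a count of Laman type. Our third result shows that no polynomial-time criterion exists unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{t:np}
It is NP-complete to decide whether a minimally 2-rigid graph $G$ satisfies $c_2(G)<c_2^*(G)$.
\end{theorem}

The proofs share one geometric idea. When all edge lengths on the sphere shrink to zero at the same rate, exactly $c_2(G)$ realisations converge after rescaling to planar ones. The others remain spread out, which is possible because distinct complex points can be at distance zero. For Theorem \ref{t:random} we construct such realisations by pulling a single cycle away from the rest of the graph. For Theorem \ref{t:np} we must also be able to rule them out. We do this for a class of graphs that are close to cones, in which every lost realisation forces a cycle of a special kind.

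\subsection{Structure of paper}

Section \ref{s:prelim} collects background material. In Section \ref{s:lost} we describe the lost realisations and prove Theorem \ref{t:trees}. Section \ref{s:cycle} contains the cycle construction, which we apply to random graphs in Section \ref{s:random}. We prove Theorem \ref{t:np} in Section \ref{s:hub} and list open problems in Section \ref{s:open}. Two counting estimates are deferred to the appendices.

\section{Preliminary results}\label{s:prelim}

We call a vector \emph{generic} if its coordinates are algebraically independent over $\Q$. We use the following fact without comment. If a polynomial map defined over $\Q$ is dominant, then every generic $\lambda$ has a preimage with coordinates algebraic over $\Q(\lambda)$. This preimage can be chosen in any given non-empty Zariski open set defined over $\Q$.

\subsection{Planar realisations}

For a graph $G=(V,E)$ and $S\subseteq V$, let $i(S)$ be the number of edges of $G[S]$, and put
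\[
\df(S):=2|S|-3-i(S).
\]
By the theorem of Pollaczek-Geiringer and Laman \cite{Laman}, $G$ is minimally 2-rigid if and only if $\df(V)=0$ and $\df(S)\ge0$ whenever $|S|\ge2$.

We use coordinates $(x,y)$ on $\C^2$ in which the squared length of $uv$ is
\[
\phi_{uv}:=(x_u-x_v)(y_u-y_v).
\]
The direct isometries are generated by translations and by the rotations $(x,y)\mapsto(rx,y/r)$. Having fixed an edge $hk$, we call a realisation \emph{pinned} if $x_h=y_h=0$ and $x_k=1$. Suppose $G$ is minimally 2-rigid with at least three vertices and $\lambda\in\C^E$ is generic. Then $\phi=\lambda$ has exactly $2c_2(G)$ pinned solutions, and all are non-singular.

We need the following case of Bernstein's theorem on Hadamard products of linear spaces.

\begin{theorem}[\cite{Bernstein}; see also \cite{ADT}]\label{t:hadamard}
Let $H$ be a graph and let $\Pi$ be a partition of its vertex set. Let $r_1$ and $r_2$ be the rank functions of the graphic matroids of $H/\Pi$ and $H$. Suppose that $|F|\le r_1(F)+r_2(F)-1$ for every non-empty $F\subseteq E(H)$. Then the restriction of $\phi$ to the realisations with $x$ constant on each part of $\Pi$ is dominant.
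\end{theorem}

\subsection{Spherical realisations}

We follow Gallet, Grasegger and Schicho \cite{GGS}. The map
\[
(a,b)\mapsto \frac{1}{a-b}\bigl(1-ab,\ \sqrt{-1}\,(1+ab),\ a+b\bigr)
\]
identifies ordered pairs of distinct points of $\mathbb P^1$ with points of the complex sphere, and identifies $\mathrm{PGL}_2$ with $\mathrm{SO}_3$. One quarter of the squared distance between $(a_u,b_u)$ and $(a_v,b_v)$ is the cross-ratio
\[
\chi_{uv}:=\frac{(a_u-a_v)(b_u-b_v)}{(a_u-b_u)(a_v-b_v)}.
\]
Let $\mathcal M_{0,N}$ be the space of $N$ distinct labelled points of $\mathbb P^1$ modulo $\mathrm{PGL}_2$. If $G$ is minimally 2-rigid with $n\ge3$ vertices, then $\chi\colon\mathcal M_{0,2n}\to(\C^*)^E$ is dominant of degree $2c_2^*(G)$.

\section{Counting the lost realisations}\label{s:lost}

Throughout this section $G$ is minimally 2-rigid with $n\ge3$ vertices.

\subsection{Shrinking the edge lengths}

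Let $\K$ be the field of complex Puiseux series in $t$. We call an element \emph{bounded} if its valuation is non-negative, and write $o(1)$ for an element of positive valuation. The substitution $a_v=x_v$, $b_v=-1/(ty_v)$ gives $\chi_{uv}=t\psi_{uv}$, where
\begin{equation}\label{e:psi}
\psi_{uv}:=\frac{(x_u-x_v)(y_u-y_v)}{(1+tx_uy_u)(1+tx_vy_v)}.
\end{equation}

\begin{definition}
Fix an edge $hk$. An \emph{escaping realisation} of $G$ is a pinned $(x,y)\in\K^V\times\K^V$, with every $1+tx_vy_v$ non-zero, such that
\begin{enumerate}
\item $\psi_e=\lambda_e+o(1)$ for all $e\in E$, where $\lambda\in\C^E$ is generic, and
\item some coordinate is unbounded.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:escape}
For any choice of the edge $hk$, we have $c_2(G)<c_2^*(G)$ if and only if $G$ has an escaping realisation.
\end{lemma}

\begin{proof}
Fix any $\Lambda=\lambda+o(1)\in\K^E$ with $\lambda$ generic. Then $t\Lambda$ is generic, because the lowest homogeneous part of a non-zero rational polynomial does not vanish at $\lambda$. As $\K$ is algebraically closed, $\chi=t\Lambda$ has $2c_2^*(G)$ solutions in $\mathcal M_{0,2n}(\K)$. By counting dimensions, it has no solution in which two of the $2n$ points coincide. Each solution has a unique representative with $(a_h,b_h,a_k)=(0,\infty,1)$. Hence $\psi=\Lambda$ has exactly $2c_2^*(G)$ pinned solutions.

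A bounded pinned solution reduces at $t=0$ to a pinned solution of $\phi=\lambda$. Each of the latter is non-singular, so it has a unique bounded lift by Hensel's lemma. Thus exactly $2c_2^*(G)-2c_2(G)$ pinned solutions of $\psi=\Lambda$ are unbounded.
\end{proof}

\subsection{Proof of Theorem \ref{t:trees}}

Tropical counts of planar realisations \cite{Capco,Clarke} and of cross-ratio degrees \cite{Silversmith} are known separately. The point here is that near $\one$ the first count is a partial sum of the second.

We use two standard facts. First, the tropicalisation of $\mathcal M_{0,N}$ has one maximal cone, of weight one, for each trivalent tree with $N$ labelled leaves. The lengths of the inner edges are lattice coordinates on this cone \cite{MS}. Second, let a monomial map send a closed irreducible subvariety of a torus dominantly to a torus of the same dimension. Its degree is then the number of tropical preimages of a general point, each counted with its weight times the absolute value of the local determinant \cite{ST}.

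\begin{proof}[Proof of Theorem \ref{t:trees}]
Consider the cone of a $V$-tree $T$. On it, the tropicalisation of $\chi_{uv}$ is the total length of the edges separating $a_u,a_v$ from $b_u,b_v$, minus the total length of those separating $a_u,b_u$ from $a_v,b_v$. At most one of these two kinds of edge occurs in $T$. So a length vector $\ell$ maps to a given $w>0$ if and only if $M_T\ell=w$, and in that case the map on this cone is $M_T$. For general $w>0$ it follows that
\begin{equation}\label{e:alltrees}
2c_2^*(G)=\sum_T|\det M_T|,
\end{equation}
where the sum is over all $V$-trees with $M_T$ invertible and $M_T^{-1}w>0$.

Now regard $\mathcal M_{0,n+1}$ as the space of $n$ distinct points of $\C$ modulo affine maps. Then $\phi$ induces a map
\[
\mathcal M_{0,n+1}\times\mathcal M_{0,n+1}\to(\C^*)^E/\C^*
\]
of degree $2c_2(G)$. A maximal cone of the source is a pair of rooted binary trees. Joining their roots by a central edge gives a bijection between these cones and the flat $V$-trees $T$. Up to a common additive constant, the tropicalisation of $x_u-x_v$ is the distance from the root to the last common ancestor of $u$ and $v$, and similarly for $y_u-y_v$. The tropical map to $\mathbb R^E/\mathbb R\one$ is therefore given by the non-central columns of $M_T$. The central column is $\one$, so the local determinant is $\pm\det M_T$.

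It follows that $2c_2(G)$ is the sum of $|\det M_T|$ over the flat trees with $M_T$ invertible and all non-central coordinates of $M_T^{-1}w$ positive. The central coordinate equals $1$ at $w=\one$, so it is positive nearby. Hence the flat trees contribute exactly $2c_2(G)$ to \eqref{e:alltrees}, which proves the formula.

Finally, $M_T^{-1}\one\ge0$ holds if and only if $\one$ lies in the closure of the open cone $\{w:M_T^{-1}w>0\}$. As there are finitely many trees, the last statement follows.
\end{proof}

\section{Detaching a cycle}\label{s:cycle}

Let $G$ be minimally 2-rigid with minimum degree $3$, and let $Z$ be the vertex set of a cycle. For $z\in Z$ let $N_z$ be the set of neighbours of $z$ outside $Z$. For $S\subseteq V\setminus Z$ let $k(S)$ be the number of components of $G[S]$, and put
\[
\iota(S):=\sum_{z\in Z}\max\{|N_z\cap S|-1,\,0\}.
\]

\begin{definition}
The cycle $Z$ is \emph{detachable} if it is induced, the sets $N_z$ are pairwise disjoint, and every $S\subseteq V\setminus Z$ that spans an edge satisfies
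\begin{equation}\label{e:detach}
\df(S)\ge\iota(S)+k(S)-1.
\end{equation}
\end{definition}

For example, both triangles of the 3-prism are detachable. In the proof below each edge lies, in the limit, on a line from one of the two rulings of the sphere. This resembles the grid construction for NAC-colourings \cite{GLS}.

\begin{theorem}\label{t:cycle}
If $G$ has a detachable cycle, then $c_2(G)<c_2^*(G)$.
\end{theorem}

\begin{proof}
Let $H=G-Z$, and let $\Pi$ consist of the sets $N_z$ and the remaining singletons. We first check the hypothesis of Theorem \ref{t:hadamard}. Suppose that $|F|\ge r_1(F)+r_2(F)$ for some non-empty $F$. Passing to a component, we may assume that $F$ is connected in $H/\Pi$. Let $S$ be the vertex set of $F$ in $H$. Then
\[
|S|-\iota(S)-1=r_1(F)\le|F|-r_2(F)\le i(S)-|S|+k(S),
\]
which contradicts \eqref{e:detach}.

Fix a generic $\lambda\in\C^E$ and pin at an edge of $H$. By Theorem \ref{t:hadamard}, $H$ has a pinned complex realisation $(X,Y)$ with $\phi=\lambda|_{E(H)}$ in which $X$ takes a constant value $X_z$ on each $N_z$. We may assume that the $X_z$ are distinct and algebraic over $\Q(\lambda|_{E(H)})$. Put
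\[
(x_u,y_u)=(X_u+t\xi_u,\ Y_u)\quad(u\notin Z),\qquad
(x_z,y_z)=(X_z,\ \sigma/t+\zeta_z)\quad(z\in Z),
\]
with complex numbers $\sigma,\xi_u,\zeta_z$ still to be chosen. Assume for now that $\sigma$ and all $1+\sigma X_z$ are non-zero. By \eqref{e:psi}, the edges of $H$ satisfy $\psi_e=\lambda_e+o(1)$. For $u\in N_z$ and for an edge $zz'$ of the cycle,
\[
\psi_{uz}=\frac{-\sigma\xi_u}{1+\sigma X_z}+o(1),\qquad
\psi_{zz'}=\frac{(X_z-X_{z'})(\zeta_z-\zeta_{z'})}{(1+\sigma X_z)(1+\sigma X_{z'})}+o(1).
\]
Since the $N_z$ are disjoint, we can choose the $\xi_u$ so that the first expression has constant term $\lambda_{uz}$. We can choose the $\zeta_z$ so that the second has constant term $\lambda_{zz'}$, provided that $\sigma$ is a root of
\[
Q(\sigma):=\sum_{zz'}\lambda_{zz'}\frac{(1+\sigma X_z)(1+\sigma X_{z'})}{X_z-X_{z'}}.
\]
Here the sum runs once around the oriented cycle.

The $\lambda_{zz'}$ are algebraically independent over the $X_z$. Hence $Q$ is non-constant and $Q(0)\neq0$. For each $z$ some edge of the cycle avoids $z$, so $Q$ has no root in common with $1+\sigma X_z$. Any root of $Q$ therefore gives an escaping realisation, and Lemma \ref{l:escape} applies.
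\end{proof}

\section{Proof of Theorem \ref{t:random}}\label{s:random}

Let $\mathcal G_n$ be the set of graphs on $\{1,\dots,n\}$ with $m=2n-3$ edges and minimum degree at least $3$. In this section $G$ is a uniformly random member of $\mathcal G_n$, and \emph{a.a.s.} means with probability tending to $1$. Gruda and Peled \cite{GP} showed that $G$ is rigid with probability $e^{-o(n)}$. This is too weak for our purposes, so we argue directly. The first moment estimates are of the kind used for orientability and rigidity thresholds in \cite{FR,KMT}.

\subsection{The random graph model}

We recall some standard facts; see \cite{Bollobas,PW}. Put $f(z)=\sum_{j\ge3}z^j/j!$. The minimum of $f(z)/z^4$ on $z>0$ is $\gamma\approx0.1418$, and it is attained at $\mu\approx2.688$.

Choose uniformly a sequence of $2m$ vertices in which every vertex occurs at least three times, and read it as a list of $m$ edges. The number of such sequences is $\Theta(n^{-1/2})(2m)!\,\gamma^n$. The degrees are distributed as independent variables with $\Pr(\deg v=j)=\mu^j/(j!f(\mu))$ for $j\geq3$, conditioned to have sum $2m$. The conditioning event has probability $\Theta(n^{-1/2})$. Since $\Pr(\deg v=3)<0.44$, Chebyshev's inequality shows that a.a.s.
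\begin{equation}\label{e:degrees}
|\{v:\deg v=3\}|\le n/2\qquad\text{and}\qquad\sum_v2^{\deg v}\le C_0n
\end{equation}
for an absolute constant $C_0$.

Given the degrees, the edges form a uniform matching of half-edges. The numbers of cycles of lengths $\ell=1,2,\dots$ converge to independent Poisson variables with means $\nu^\ell/(2\ell)$, for a constant $\nu\ge2$. In particular, the multigraph is simple with probability bounded away from zero, and it is then uniform on $\mathcal G_n$. We may therefore prove a.a.s.\ statements in this model.

\subsection{Short cycles are detachable}

Call a vertex \emph{heavy} if its degree in $G$ exceeds $3$. Put $\exc(U)=\sum_{v\in U}(\deg v-3)$, which bounds the number of heavy vertices in $U$. The number of edges meeting $U$ equals both $2|U|+\df(V\setminus U)$ and $3|U|+\exc(U)-i(U)$. Thus
\begin{equation}\label{e:complement}
i(U)-|U|=\exc(U)-\df(V\setminus U).
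\end{equation}

\begin{lemma}\label{l:small}
For each $L\ge0$ there is an $\varepsilon>0$ for which the following holds a.a.s. No subgraph $H$ of $G$ with at most $\varepsilon n$ edges has both $j:=|E(H)|-|V(H)|\ge1$ and at most $2j+L$ heavy vertices.
\end{lemma}

\begin{proof}
Condition on degrees satisfying \eqref{e:degrees}. Deleting a vertex of degree at most one in $H$, or a component that is a cycle, does not decrease $j$. So assume that $H$ has neither. Then at most $2j$ vertices have degree at least $3$ in $H$. Suppressing the non-heavy vertices of degree $2$ leaves a multigraph with $v\le4j+L$ vertices and $v+j$ edges.

There are at most $(C_0n)^v/v!$ choices for these vertices and the half-edges used at them, and at most $(2(v+j))^{v+j}$ ways to pair the half-edges. Each pair is joined by a path whose inner vertices have degree $3$ in $G$. There are at most $(3n)^\ell$ choices for such a path with $\ell$ inner vertices, including its half-edges. If $\varepsilon$ is small, any $r\le\varepsilon n$ specified pairs of half-edges are matched with probability at most $(7n/2)^{-r}$. Each path therefore contributes a factor of at most
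\[
\sum_{\ell\ge0}(3n)^\ell(7n/2)^{-\ell-1}=\frac2n.
\]
The expected number of subgraphs with a given $j$ is thus at most
\[
\sum_{v\le4j+L}\frac{(C_0n)^v}{v!}\left(\frac{4(v+j)}{n}\right)^{v+j}\le\left(\frac{C_1j}{n}\right)^j,
\]
where $C_1$ depends only on $L$. For small $\varepsilon$, the sum over $1\le j\le\varepsilon n$ tends to zero.
\end{proof}

The next lemma is proved in Appendix \ref{a:middle}.

\begin{lemma}\label{l:middle}
Fix $\delta>0$ and $K\ge0$. A.a.s.\ there is no set $S$ with $\delta n\le|S|\le(1-\delta)n$ and $|\df(S)|\le K$ such that $G[S]$ has minimum degree at least $3$.
\end{lemma}

\begin{lemma}\label{l:dichotomy}
Fix $\delta>0$ and $K\ge0$. A.a.s.\ $G$ is minimally 2-rigid, and every $S$ with $\df(S)\le K$ has $|S|\le2K+6$ or $|S|\ge(1-\delta)n$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{l:small} with $L=0$. We may assume that $\delta\le\varepsilon/2$. Applying that lemma to subgraphs with $\lceil3|S|/2\rceil$ edges gives
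\begin{equation}\label{e:sparse}
i(S)<3|S|/2,\quad\text{and hence}\quad\df(S)>|S|/2-3,\qquad\text{for }1\le|S|\le\delta n.
\end{equation}

Suppose that $G$ is not minimally 2-rigid, and let $S$ be minimal with $|S|\ge2$ and $\df(S)<0$. Then $|S|\ge4$, and $i(S-v)\le2|S|-5$ for every $v\in S$. So $G[S]$ has minimum degree at least $3$, and averaging over $v$ gives $\df(S)\ge-2$. By \eqref{e:sparse} and Lemma \ref{l:middle}, the set $U=V\setminus S$ has at most $\delta n$ vertices. It spans at most $2|U|$ edges, and $i(U)-|U|>\exc(U)$ by \eqref{e:complement}. This contradicts Lemma \ref{l:small}.

Now let $\df(S)\le K$. If $|S|\le\delta n$, then $|S|\le2K+6$ by \eqref{e:sparse}. If $\delta n<|S|<(1-\delta)n$, repeatedly delete a vertex of degree at most $2$ in $G[S]$. This keeps $\df(S)$ in $[0,K]$. Either we reach a set excluded by Lemma \ref{l:middle}, or we reach a set of size $\lfloor\delta n\rfloor$, which is excluded by \eqref{e:sparse}.
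\end{proof}

\begin{lemma}\label{l:detachable}
For fixed $L$, a.a.s.\ every cycle of $G$ whose degrees sum to at most $L$ is detachable.
\end{lemma}

\begin{proof}
Let $Z$ be such a cycle. By Lemma \ref{l:small}, no subgraph with at most $3L+6$ vertices has more edges than vertices. Hence $Z$ is induced, the sets $N_z$ are disjoint, and no $N_z$ spans an edge.

Suppose that $S$ is a minimal set that spans an edge and violates \eqref{e:detach}. Deleting a vertex of degree at most one in $G[S]$ preserves the violation, and a single edge satisfies \eqref{e:detach}. So $G[S]$ has minimum degree at least $2$. In terms of its components $S_1,\dots,S_k$, the violation reads
\[
\df(S_1)+\dots+\df(S_k)+2(k-1)<\iota(S)\le\exc(Z).
\]
Thus $\df(S_l)\le L$ for each $l$, and by minimality each $S_l$ has a neighbour on $Z$. As $S_l$ contains a cycle, $G[S_l\cup Z]$ has more edges than vertices. Hence $|S_l|>2L+6$.

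By Lemma \ref{l:dichotomy}, we have $k=1$ and the set $U=V\setminus S$ has at most $\delta n$ vertices, where $\delta>0$ is as small as we please. Equation \eqref{e:complement} now gives
\[
j:=i(U)-|U|=\exc(U)-\df(S)>\exc(U\setminus Z).
\]
So $G[U]$ has $j\ge1$, at most $j+L$ heavy vertices and at most $2\delta n+L$ edges. This contradicts Lemma \ref{l:small}.
\end{proof}

To pass to isomorphism classes we need an estimate in the spirit of McKay and Wormald \cite{MW}. It is proved in Appendix \ref{a:aut}.

\begin{lemma}\label{l:aut}
The expectation of $|\Aut(G)|$ tends to $1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:random}]
The limiting probability that $G$ has a cycle of length at most $\ell$ tends to $1$ as $\ell\to\infty$. Given \eqref{e:degrees}, the expected number of such cycles through a vertex of degree above $\Delta$ tends to zero as $\Delta\to\infty$, uniformly in $n$. Lemmas \ref{l:dichotomy} and \ref{l:detachable} therefore show that a.a.s.\ $G$ is minimally 2-rigid and has a detachable cycle. By Theorem \ref{t:cycle}, a.a.s.\ $c_2(G)<c_2^*(G)$.

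If $\mathcal F\subseteq\mathcal G_n$ is closed under isomorphism, then by Lemma \ref{l:aut} its number of isomorphism classes is
\[
\frac1{n!}\sum_{H\in\mathcal F}|\Aut(H)|=\frac{|\mathcal F|+o(|\mathcal G_n|)}{n!}.
\]
Hence $|A_n|/|B_n|\to0$.

Finally, the 3-core of a uniformly random labelled minimally 2-rigid graph a.a.s.\ has linearly many vertices. Given its vertex set, it is a uniformly random minimally 2-rigid graph of minimum degree $3$. The whole graph is obtained from it by successively adding vertices of degree two. These facts are from \cite[Section 1]{GP}. Each added vertex doubles both realisation numbers \cite[Lemma 7.1]{DG}, so the second statement follows.
\end{proof}

\section{Hub graphs and the proof of Theorem \ref{t:np}}\label{s:hub}

\subsection{A sufficient condition for equality}

\begin{definition}
A \emph{hub graph} has vertex set $\{h\}\sqcup P\sqcup J$ and the following structure.
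\begin{enumerate}
\item The neighbours of the \emph{hub} $h$ are the vertices of $P$, called \emph{pins}.
\item The pins induce a forest with $|J|+1$ components, called \emph{bodies}.
\item Each vertex of $J$, called a \emph{joint}, has exactly three neighbours. They are pins in three different bodies.
\end{enumerate}
A \emph{rainbow cycle} is a cycle that alternates between pins and joints and contains at most one pin from each body.
\end{definition}

A hub graph has $2|P|+2|J|-1=2|V|-3$ edges. The minimally 2-rigid cones are the hub graphs without joints, so the next result extends the equality known for them \cite[Theorem 5.2]{DG}.

\begin{theorem}\label{t:hub}
If a minimally 2-rigid hub graph $G$ has no rainbow cycle, then $c_2(G)=c_2^*(G)$.
\end{theorem}

\begin{proof}
Pin at an edge $hk$, where $h$ is the hub. Suppose that $(x,y)$ is an escaping realisation with $\psi=\lambda+o(1)$. Define
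\[
(X_v,Y_v,R_v):=\frac{(x_v,\ y_v,\ x_vy_v)}{1+tx_vy_v}.
\]
Then $1-tR_v=1/(1+tx_vy_v)$, and
\begin{equation}\label{e:linear}
X_vY_v=R_v(1-tR_v),\qquad\psi_{uv}=R_u+R_v-2tR_uR_v-X_uY_v-X_vY_u.
\end{equation}
We bound the transcendence degree of $\Q(\lambda)$, treating pins and joints in turn.

\textbf{Pins.} For a pin $p$ we have $R_p=\psi_{hp}$, so $X_pY_p=\lambda_{hp}+o(1)$. Call the valuation of $X_p$ the \emph{level} of $p$, and let $\bar X_p,\bar Y_p$ be the leading coefficients of $X_p,Y_p$. Let $\mathbb F$ be the field generated over $\Q$ by the products $\bar X_p\bar Y_q$ for pins $p,q$ of equal level. It contains every $\lambda_{hp}$.

If $p$ and $q$ are adjacent pins, then $X_pY_q$ and $X_qY_p$ have bounded sum, and their product has valuation zero. So $p$ and $q$ have equal level, and $\lambda_{pq}=(\bar X_p-\bar X_q)(\bar Y_p-\bar Y_q)\in\mathbb F$.

A body with $r$ pins spans $2r-1$ edges together with $h$. The corresponding $\lambda_e$ lie in the field generated by the products $\bar X_p\bar Y_q$ with $p,q$ in the body. If two of its pins had the same $\bar X$ or the same $\bar Y$, this field would have transcendence degree at most $2r-2$. Hence the pins of a body have distinct values of $\bar X$ and distinct values of $\bar Y$.

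\textbf{Joints.} Let $v$ be a joint with neighbours $p_1,p_2,p_3$. Put $\alpha_l=X_vY_{p_l}$ and $\beta_l=X_{p_l}Y_v$. By \eqref{e:linear},
\[
\alpha_l+\beta_l=R_v(1-2tR_{p_l})+R_{p_l}-\psi_{vp_l},\qquad
\alpha_l\beta_l=R_v(1-tR_v)X_{p_l}Y_{p_l}.
\]
Call $v$ \emph{tame} if $R_v$ is bounded, and \emph{wild} otherwise.

If $v$ is tame, then every $\alpha_l$ and $\beta_l$ is bounded. If two of the $\alpha_l$ have non-zero constant terms, then their pins have equal level and the ratio of these terms lies in $\mathbb F$. The same holds for the $\beta_l$. So the six constant terms generate an extension of $\mathbb F$ of transcendence degree at most $2$. By the displayed equations, this extension contains the constant term of $R_v$ and the three numbers $\lambda_{vp_l}$.

If $v$ is wild, then $\alpha_l/R_v$ and $\beta_l/R_v$ have sum $1+o(1)$ and product $o(1)$. Thus one of them is $1+o(1)$ and the other is $o(1)$. Colour the edge $vp_l$ red if $\beta_l/R_v=1+o(1)$, and blue otherwise. The red neighbours of $v$ have the same level and the same $\bar X$. Its blue neighbours have the same level and the same $\bar Y$. A monochromatic cycle would therefore be a rainbow cycle, so each colour forms a forest.

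\textbf{Counting.} Suppose that there are $L$ levels and $\omega$ wild joints, of which $\omega'$ have all three edges of one colour. Count the distinct pairs $(\text{level},\bar X)$ together with the distinct pairs $(\text{level},\bar Y)$. As both colours form forests, there are at most $2|P|-\omega-\omega'$ of them. In each level, scaling the $\bar X$ and the $\bar Y$ by inverse factors fixes the generators of $\mathbb F$. So $\mathbb F$ has transcendence degree at most $2|P|-\omega-\omega'-L$.

Adjoining the $\lambda_e$ at a tame joint adds at most $2$, and at a wild joint at most $3$. As $\lambda$ is generic,
\[
2|P|+2|J|-1\le(2|P|-\omega-\omega'-L)+2|J|+\omega.
\]
Hence $L=1$ and $\omega'=0$. When there is only one level, $\alpha_1,\alpha_2,\alpha_3$ have equal valuations, so the edges at any wild joint have one colour. Thus no joint is wild.

Since $x_k=1$, the only level is zero. All $X_v,Y_v,R_v$ are therefore bounded, and so are all $x_v,y_v$. This contradiction and Lemma \ref{l:escape} complete the proof.
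\end{proof}

\begin{example}
Take bodies $\{p,p'\}$, $\{q,q'\}$ and $\{r\}$, one joint adjacent to $p,q,r$, and another adjacent to $p',q',r$. This minimally 2-rigid graph has eight vertices and no rainbow cycle, so $c_2=c_2^*$.
\end{example}

\subsection{The reduction}

We first need a test for independence. In the next lemma we allow any number of joints. We also allow \emph{special} joints, which have only two neighbours, again pins in different bodies.

\begin{lemma}\label{l:forest}
Suppose that we can choose two of the bodies at each joint so that the chosen pairs form a forest (without repeated edges) on the set of bodies. Then $\phi$ is dominant on the realisations with $x_h=y_h=0$ and with $x_v=0$ for every special joint $v$.
\end{lemma}

\begin{proof}
We find a point at which the differential is surjective. Place the pins generically and each special joint at $(0,1)$. Place every other joint at a general point of the line through $h$ and its neighbour in the unchosen body.

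The differentials of the edges not meeting a joint are independent, since these edges form a cone over a forest. They vanish on the motions that rotate each body $B$ about $h$ with its own velocity $\rho_B$. So it suffices to show that these motions and the motions of the joints can change the remaining lengths arbitrarily. For a joint $v$ with a neighbour $p\in B$, we have
\[
\dot\phi_{vp}=(x_vy_p-x_py_v)\rho_B+(y_v-y_p)\dot x_v+(x_v-x_p)\dot y_v,
\]
where $\dot x_v=0$ if $v$ is special.

The motions of $v$ span a hyperplane in the space of length changes at $v$, and the normal of this hyperplane has no zero coordinate. Modulo the hyperplane, we are left with a linear form in the $\rho_B$. Its non-zero coefficients are exactly those of the two chosen bodies $B,B'$. The form vanishes on a rotation of the whole framework, so it is a non-zero multiple of $\rho_B-\rho_{B'}$. These forms are independent because the chosen pairs form a forest.
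\end{proof}

\begin{proof}[Proof of Theorem \ref{t:np}]
The tree in Theorem \ref{t:trees} can be checked in polynomial time, so the problem is in NP. We reduce from 3-SAT. Take a formula with clauses $C_1,\dots,C_m$, where $m\ge2$.

\textbf{A coloured graph.} Build a graph $\Gamma$ as follows. Start with vertices $w_1,\dots,w_m$, and put $w_{m+1}=w_1$. For each occurrence of a literal in $C_l$, add a new path from $w_l$ to $w_{l+1}$. Say that two occurrences \emph{conflict} if they lie in the same clause or are negations of each other. For each conflicting pair, give a new colour to one uncoloured inner vertex on each of the two paths. Every other vertex receives a colour of its own. By subdividing, we may assume that
\begin{equation}\label{e:private}
\text{each edge of $\Gamma$ has an end of degree $2$ with a colour of its own.}
\end{equation}
A cycle without repeated colours consists of one path for each clause, no two of which conflict. So such a cycle exists if and only if the formula is satisfiable.

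\textbf{The hub graph.} Let $N$ be the number of colours. Make each vertex of $\Gamma$ a pin, and join two such pins exactly when they have the same colour. This gives $N$ \emph{colour bodies}. We also create a body $B_e$ for each $e\in E(\Gamma)$ and one further body $O$. A \emph{new pin} of a body will mean an additional pin, joined to $h$ and to one earlier pin of that body if there is one.

For each edge $e=pq$ of $\Gamma$, add a joint $j_e$ adjacent to $p$, $q$ and a new pin of $B_e$. List the colour bodies and the bodies $B_e$ as $B^1,\dots,B^s$. Now add $N$ \emph{chains}. Each chain has its own bodies $D_1,\dots,D_{s-1}$, and we put $D_0=D_s=O$. For $1\le l\le s$, the chain has a joint adjacent to new pins of $D_{l-1}$, $B^l$ and $D_l$. The resulting graph $G$ has $|E(\Gamma)|+Ns$ joints and one more body than this. It is therefore a hub graph, and it has polynomial size.

We say that a chain \emph{serves} $B^l$ if we choose the pair $D_{l-1}B^l$ at its $l$th joint and the pair $D_{l'-1}D_{l'}$ at its $l'$th joint for each $l'\ne l$. These pairs form a tree on $O,B^l,D_1,\dots,D_{s-1}$. Let the $N$ chains serve the $N$ colour bodies, and at each $j_e$ choose $B_e$ and a colour body. This gives a spanning tree, so $G$ is minimally 2-rigid by Lemma \ref{l:forest}.

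Each new pin is adjacent to only one joint. Hence the rainbow cycles of $G$ correspond to the cycles of $\Gamma$ without repeated colours. If the formula is unsatisfiable, then $c_2(G)=c_2^*(G)$ by Theorem \ref{t:hub}.

\textbf{An escaping realisation.} Suppose that the formula is satisfiable. Let $p_1v_1\dots p_\ell v_\ell$ be a rainbow cycle, put $p_{\ell+1}=p_1$, and let $r_l$ be the third neighbour of the joint $v_l$. Obtain $H$ from $G$ by deleting the joints $v_l$ and the bodies containing the pins $p_l$. By \eqref{e:private}, each remaining joint loses at most one neighbour. We regard those that lose one as special.

Let the chains serve the $N-\ell$ remaining colour bodies and the $\ell$ bodies containing the pins $r_l$. At each remaining $j_e$, choose $B_e$ and a remaining colour body. This gives a spanning tree on the bodies of $H$. Fix a generic $\lambda\in\C^E$. By Lemma \ref{l:forest}, $H$ has a pinned complex realisation $(X,Y)$ with $\phi=\lambda|_{E(H)}$ and with $X_v=0$ at every special joint. We may assume that the numbers $X_l:=X_{r_l}$ are distinct, non-zero and algebraic over $\Q(\lambda|_{E(H)})$. Define $\sigma$ by
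\begin{equation}\label{e:closing}
\sum_{l=1}^\ell(\lambda_{v_lp_l}-\lambda_{v_lp_{l+1}})(\sigma+1/X_l)=0.
\end{equation}
By genericity, $\sigma$ and all $1+\sigma X_l$ are non-zero.

For each deleted body, choose a complex planar realisation $(\xi_q,\eta_q)$ of that body together with $h$, with the prescribed lengths and with $h$ at the origin. Every $\eta_q$ with $q\neq h$ is non-zero, so we can rotate each body to make $\eta_{p_l}=\sigma$. Now put
\[
(x_u,y_u)=
\begin{cases}
(t\xi_u,\ \eta_u/t+\zeta_u)&\text{if $u$ is a deleted pin},\\
(X_l+t\xi_u,\ \sigma/t+\zeta_u)&\text{if }u=v_l,\\
(t\xi_u,\ Y_u)&\text{if $u$ is a special joint},\\
(X_u,\ Y_u)&\text{otherwise}.
\end{cases}
\]
Here $\zeta_u=0$ off the rainbow cycle. The $\zeta_u$ on the cycle and the $\xi_u$ at joints are still to be chosen.

The edges of $H$, the edges inside deleted bodies and the edges from $h$ to deleted bodies all satisfy $\psi_e=\lambda_e+o(1)$. Let $v$ be a special joint with deleted neighbour $q$, and let $p\in\{p_l,p_{l+1}\}$. Up to $o(1)$, the remaining edges satisfy
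\[
\psi_{vq}=(\xi_q-\xi_v)\eta_q,\qquad
\psi_{v_lr_l}=\frac{\sigma\xi_{v_l}}{1+\sigma X_l},\qquad
\psi_{v_lp}=\frac{\zeta_{v_l}-\zeta_p}{\sigma+1/X_l}.
\]
The first two take their prescribed values for suitable $\xi_v$ and $\xi_{v_l}$. The equations of the third kind can be solved for $\zeta$ around the cycle, by \eqref{e:closing}. We obtain an escaping realisation, so $c_2(G)<c_2^*(G)$ by Lemma \ref{l:escape}.
\end{proof}

\section{What remains open?}\label{s:open}

Our constructions rely on the factorisation of the squared distance into two linear forms. This is special to dimension two, and the conjecture of Dewar and Grasegger for $d\ge3$ seems to need a different source of escaping realisations. Even for $d=2$, we do not know whether the ratio $c_2^*/c_2$ of a random minimally 2-rigid graph tends to infinity.

The hard instances in Section \ref{s:hub} have many rigid subgraphs. We expect a simple answer when there are none.

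\begin{conjecture}
Let $G$ be minimally 2-rigid with at least four vertices, and suppose that no proper subgraph on three or more vertices is 2-rigid. Then $c_2(G)=c_2^*(G)$ only if $G=K_{3,3}$.
\end{conjecture}

\appendix

\section{Sets of intermediate size}\label{a:middle}

\begin{proof}[Proof of Lemma \ref{l:middle}]
We work with sequences and ignore factors polynomial in $n$. Write $|S|=sn$ and $w=1-s$, and let $\tau wn$ be the total degree of $V\setminus S$. Up to bounded errors, $2sn$ edges lie inside $S$ and $2wn$ edges meet $V\setminus S$. Of the latter, $(4-\tau)wn$ also meet $S$. In particular, $3\le\tau\le4+O(1/n)$.

There are at most $a!f(z)^bz^{-a}$ sequences of length $a$ that use each of $b$ symbols at least three times, for any $z>0$. Apply this with $z=\mu$ to the ends of the edges inside $S$, and with arbitrary $z$ to the ends in $V\setminus S$. The expected number of sets $S$ with the given parameters is then at most
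\[
\frac{1}{(4n)!\,\gamma^n}\binom n{sn}\binom{2n}{2sn}(4sn)!\,\gamma^{sn}
\binom{2wn}{(4-\tau)wn}(2sn)^{(4-\tau)wn}(\tau wn)!\,\frac{f(z)^{wn}}{z^{\tau wn}}.
\]
Put $z=\tau/v$. By Stirling's formula and the binomial theorem, this is at most $\Phi^{wn}$, where
\[
\Phi:=\frac{e^4s^{s/w}}{256\gamma}\cdot\frac{v^2(2s+vw)^2}{w}\cdot e^{-\tau}f(\tau/v).
\]
There are polynomially many choices of the parameters. So it suffices to choose $v>0$ with $\Phi$ bounded below $1$, uniformly for $\delta\le s\le1-\delta$.

\textbf{Case 1: $s\le1/7$.} Take $v=\tau/\mu$. We use $f(\mu)=\gamma\mu^4$, the bound $v(2s+vw)\le w(v+s/w)^2$, and the bound $u^4e^{-u}\le256e^{-4}$ with $u=\tau+\mu s/w$. These give $\Phi\le s^{s/w}we^{\mu s/w}$. Since $sw^{w/s}$ increases with $s$,
\[
\Phi^{w/s}\le sw^{w/s}e^\mu\le\tfrac17\left(\tfrac67\right)^6e^{2.7}<0.85.
\]

\textbf{Case 2: $s\ge1/7$.} Take $v=2s/w+4/3$, so that $\tau/v\le3$ for large $n$. The function
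\[
\frac{6f(z)}{z^3}=3\int_0^1(1-u)^2e^{uz}\,du
\]
is log-convex, equals $1$ at $z=0$, and is less than $e$ at $z=3$. Hence $f(z)\le z^3e^{z/3}/6$ on $[0,3]$. Maximising the resulting bound over $\tau$ gives
\[
e^{-\tau}f(\tau/v)\le\frac{9e^{-3}}{2(v-1/3)^3}.
\]
With $x=(1-s)/(1+s)\le3/4$, substitution yields
\[
\Phi\le\frac9{64\gamma}\cdot\frac{e\,s^{s/w}}{1+x}\cdot\left(1-\frac{x^2}9\right)^2.
\]
The last factor is at most $e^{-2x^2/9}$. For the middle factor,
\[
\log\frac{e\,s^{s/w}}{1+x}=\sum_{j\ge1}\frac{x^{2j}}{2j(2j+1)}
\le x^2\left(\frac16+\frac{x^2}{20}+\frac{x^4}{42(1-x^2)}\right)\le\frac{2x^2}9.
\]
Thus $\Phi\le9/(64\gamma)<1$, because $\gamma>0.1417>9/64$.
\end{proof}

\section{Automorphisms}\label{a:aut}

\begin{proof}[Proof of Lemma \ref{l:aut}]
We first show that there is a constant $C$ with
\begin{equation}\label{e:spread}
\Pr(F\subseteq E(G))\le(C/n)^{|F|}
\end{equation}
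for every set $F$ of pairs of vertices. We may assume that $1\le|F|\le m$. Given the degrees, the probability in the matching model is at most $(e/m)^{|F|}\prod_v(\deg v)_{\deg_Fv}$, where $(a)_b$ is the falling factorial. For independent degrees, the product has expectation at most $(2\mu)^{2|F|}$, since $e^\mu<2f(\mu)$. By the local limit theorem, conditioning on the degree sum costs a bounded factor if $F$ covers at most $n/2$ vertices. Otherwise it costs $O(\sqrt n)$, which is $e^{O(|F|)}$. Conditioning on simplicity costs a bounded factor. This proves \eqref{e:spread}.

Let $\pi$ be a permutation that moves $s\ge2$ vertices and has $k\le s/2$ non-trivial cycles. Put $u_v=1$ if $v$ is fixed, and $u_v=(n/C)^{1/2}s^{-1/(2\ell)}$ if $v$ lies on a cycle of length $\ell\geq 2$. For large $n$ every $u_v$ is at least $1$.

If $\pi\in\Aut(G)$, then the set $F$ of edges meeting the moved vertices is a union of orbits of $\pi$ on pairs. The minimum degree condition gives $\prod_{vv'\in F}u_vu_{v'}\ge\prod_vu_v^3$. By \eqref{e:spread},
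\[
\Pr(\pi\in\Aut(G))\le\prod_vu_v^{-3}\prod_{\Omega}(1+W_\Omega),\qquad
W_\Omega:=\prod_{vv'\in\Omega}\frac{Cu_vu_{v'}}n,
\]
where $\Omega$ ranges over the orbits of pairs containing a moved vertex. These orbits are of three kinds.
\begin{enumerate}
\item At most $sn$ orbits consist of pairs containing a fixed vertex. They have $W_\Omega\le C/n$.
\item At most $s$ orbits consist of antipodal pairs on a cycle of $\pi$. They have $W_\Omega\le1$.
\item At most $s^2$ other orbits remain. Each is at least as long as the cycles it meets, so $W_\Omega\le1/s$.
\end{enumerate}
Hence $\Pr(\pi\in\Aut(G))\le e^{O(s)}n^{-3s/2}s^{3k/2}$.

There are at most $n^s2^s/k!\le e^{O(s)}n^ss^{-k}$ permutations with given $s$ and $k$. Together they contribute at most $e^{O(s)}n^{-s/2}s^{k/2}\le e^{O(s)}n^{-s/4}$ to the expectation. The sum over $k\le s/2$ and $s\ge2$ tends to zero.
\end{proof}

\end{document}
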